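\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\def\phi{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1\mathclose{]}}
\newcommand{\co}[1]{\mathopen{[}#1\mathclose{[}}

\begin{document}

\title{Primary homoclinic points as the cells of a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hohloch's theorem that the primary homoclinic
points of a surface symplectomorphism generate a Floer complex. When all
four pairs of branches meet contractibly, the generators are the cells of
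a torus. We deduce that the accompanying invariance theorem is false as
stated, and we prove it under one additional hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since Poincar\'e that the stable and unstable manifolds
of a saddle form a very complicated tangle once they cross. On a surface,
the tangle is organized by its primary intersection points, see Easton
\cite{Ea}. Surfaces are also where Floer's homology of two Lagrangians
\cite{Fl} becomes elementary: its boundary operator counts immersed
di-gons, see de Silva, Robbin and Salamon \cite{SRS}. Hohloch \cite{H1}
brought the two subjects together by building a Floer complex on the
primary points. That paper has two main statements, existence and
invariance, and we treat both.

\medskip

Let $(M,\omega)$ be $\R^2$ or a closed surface of genus at least one, with
an area form. Let $x$ be a hyperbolic fixed point of a symplectomorphism
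$\phi$, with unstable and stable manifolds $W^u$ and $W^s$. We write
$[p,q]_u$ and $[p,q]_s$ for segments in these curves. A point
$p\in W^u\cap W^s$ is \emph{contractible} if the loop
$[x,p]_u\cup[p,x]_s$ is. A contractible $p\neq x$ is \emph{primary} if
$\oo{x,p}_u\cap\oo{x,p}_s$ contains no contractible point. Its orbit is
denoted by $\langle p\rangle$. The Maslov index $\mu(p)$ and the signed
count $m(p,q)\in\{0,\pm1\}$ of di-gons are recalled in
Section~\ref{s:def}.

\begin{Theorem}[{\cite[Theorem 1]{H1}}]\label{main}
Let all primary points be transverse. Then there are finitely many primary
orbits, the sums below are finite, and
\[
C_k(x,\phi)=\bigoplus_{\mu(\langle p\rangle)=k}\Z\langle p\rangle,
\qquad
\partial\langle p\rangle=\sum_{\langle q\rangle}
\Big(\sum_{n\in\Z}m(p,\phi^nq)\Big)\langle q\rangle
\]
define a chain complex generated by these orbits. The groups $C_k(x,\phi)$
and the homology groups $H_k(x,\phi)$ vanish unless
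$k\in\{\pm1,\pm2,\pm3\}$.
\end{Theorem}

The proof in \cite{H1} glues di-gons into hearts and cuts the hearts again
by means of the $\lambda$-lemma. It then classifies, case by case, the
immersions of index one and two between primary points, and checks the
signs on the resulting list. The later papers \cite{H2,H3} build on these
tools. We need none of them. The Jordan curve theorem yields an explicit
formula for $\partial$, and $\partial^2=0$ becomes a telescoping sum. The
proof occupies Section~\ref{s:main} and takes only definitions from
\cite{H1}.

\medskip

The formula also computes the homology. As in \cite{H1}, call $(x,\phi)$
\emph{contractibly strongly intersecting (csi)} if each branch of $W^u$
meets each branch of $W^s$ in a contractible point.

\begin{Theorem}\label{torus}
Let $(x,\phi)$ be csi with transverse primary points. Then the primary
orbits are the cells of a $2$-torus $T$, those of positive index form a
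subcomplex $X$, and
\[
H_k(x,\phi)\cong H_{k-1}(X)\oplus H_{k+3}(T,X).
\]
\end{Theorem}

A \emph{csi isotopy} is a smooth path of symplectomorphisms $\Phi_\tau$
with a path of hyperbolic fixed points $x_\tau$ such that every
$(x_\tau,\Phi_\tau)$ is csi. According to \cite[Theorem 2]{H1}, on a closed
surface the two ends of a csi isotopy have the same homology if their
primary points are transverse. \emph{This statement is false.}

\begin{Theorem}\label{counter}
On every closed surface of genus at least one there is a csi isotopy from
some $(x,\phi)$ to some $(y,\psi)$, both with only transverse homoclinic
points, such that $H_3(x,\phi)\cong\Z$ and $H_3(y,\psi)=0$.
\end{Theorem}

The loop of a primary point lifts to a Jordan curve in the universal cover.
Call $(x,\phi)$ \emph{untwisted} if, for each pair of branches, all these
curves have the same orientation. For transverse primary points this says
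that adjacent ones have relative index $\pm1$, which is taken to be
automatic in \cite[Remark 18]{H1}. With this as a hypothesis, invariance
holds, and the isotopy need not be generic.

\begin{Theorem}\label{inv}
Let $(x,\phi)$ and $(y,\psi)$ have transverse primary points and be joined
by a csi isotopy all of whose members are untwisted. Then
$H_*(x,\phi)\cong H_*(y,\psi)$.
\end{Theorem}

Several ingredients are not new. The ordering of primary points is
classical, see \cite{Ea} and \cite[Section 3.1]{H1}. The bound on the index
is obtained as in \cite[Lemma 17]{H1}, and winding numbers of di-gons are
used in \cite{SRS,H1}. Lemma~\ref{digon} sharpens two results obtained by
case analysis: di-gons between primary points lift to embeddings \cite{H1},
and they end within one iterate of their start \cite{H2}. Filtering a
complex by a base point is familiar from Heegaard Floer homology \cite{OS}.
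Dynamics relative to homoclinic orbits, as in our counterexample, is
studied by Collins \cite{Co}. Lemma~\ref{persist} elaborates Poincar\'e's
area argument for the persistence of homoclinic points.

\section{Maslov index and di-gons}\label{s:def}

This section recalls the definitions of \cite{H1}.

\subsection{The universal cover}

Lift $x$ to the universal cover, which is an oriented plane. Lift $\phi$ so
that it fixes this point, and lift $W^u$ and $W^s$ through it. The lifted
curves meet exactly over the contractible homoclinic points, and di-gons
lift as well. From now on we work in this plane and keep the notation. Thus
a homoclinic point $p\ne x$ is primary if and only if
$\oo{x,p}_u\cap\oo{x,p}_s=\emptyset$.

\subsection{Maslov index}

For homoclinic $p,q$ let $\ell(p,q)$ be the loop that runs from $p$ to $q$
in $W^u$ and back in $W^s$. Put $\ell_p=\ell(p,x)$. As $1$-cycles,
$\ell(p,q)=\ell_p-\ell_q$.

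If $p$ and $q$ are transverse, choose coordinates in which both
intersections are orthogonal. Then $\pi\mu(p,q)$ is the total turning of
the tangent along the two smooth arcs of $\ell(p,q)$. With
$\mu(p)=\mu(p,x)$ we have $\mu(p,q)=\mu(p)-\mu(q)$. If $\ell(p,q)$ is a
Jordan curve whose inside has $k$ concave corners, Hopf's Umlaufsatz gives
\begin{equation}\label{hopf}
\mu(p,q)=\pm(1+k),
\end{equation}
with the plus sign exactly when the curve runs counterclockwise.

\subsection{Di-gons and signs}

A \emph{di-gon from $p$ to $q$} is an orientation preserving immersion of a
disc with two convex corners whose oriented boundary is $\ell(p,q)$. The
number of preimages of a point off $\ell(p,q)$ equals the winding number of
$\ell(p,q)$ about it.

Orient the unstable branches away from $x$ and the stable branches towards
$x$. Let $p,q$ be primary. If $\mu(p,q)=1$ and there is a di-gon from $p$
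to $q$, then $m(p,q)$ is $+1$ or $-1$ according as $q$ comes after or
before $p$ on a common branch. Otherwise $m(p,q)=0$. We shall see that a
common branch exists and that its choice does not matter.

\section{Primary Floer homology}\label{s:main}

In this section we prove Theorem~\ref{main}.

\subsection{Primary points and their neighbours}\label{s:order}

A \emph{quadrant} is a pair of an unstable and a stable branch. Parametrize
each branch by $\oo{0,\infty}$, starting at $x$, so that a homoclinic point
$p\neq x$ has coordinates $u(p)$ and $s(p)$. Since $W^u$ and $W^s$ are
injectively immersed and transverse at $x$, the homoclinic points of a
quadrant form a closed set $K\subset\co{0,\infty}^2$ that misses the axes.
Each coordinate is injective on $K$.

Say that $q\in K$ is \emph{below} $p\in K$ if $u(q)\le u(p)$ and
$s(q)\le s(p)$. The primary points are the minimal elements. They form a
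closed set, and by compactness there is one below every point of $K$. Among
them $s$ decreases as $u$ increases, so both oriented branches order them
in the same way. Fix $z\in K$. The map $\phi^2$ preserves the branches, and
each of its primary orbits in $K$ meets the compact box
\begin{equation}\label{box}
u(z)\le u\le u(\phi^2z),\qquad 0\le s\le s(z).
\end{equation}
Indeed, iteration achieves the first condition, and minimality then gives
the second.

Now assume that the primary points are transverse, hence isolated in $K$.
By \eqref{box} they form finitely many orbits. So in a nonempty quadrant
they form a bi-infinite sequence, which accumulates only at the two ends of
each branch. Let $p^-$ and $p^+$ be the predecessor and the successor of
$p$ in this sequence.

For primary $p$ and $q$, call $p$ a \emph{parent} of $q$ if
\[
q\in\oc{p,p^+}_u\qquad\text{or}\qquad q\in\oc{p,p^-}_s .
\]
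The parents of $q$ are $q^-$, $q^+$ and the following two points:
\begin{itemize}
\item $\al q$, the last primary point before $q$ on its unstable branch
that belongs to another quadrant;
\item $\be q$, the first primary point after $q$ on its stable branch that
belongs to another quadrant.
\end{itemize}
If the quadrant in question is empty, we read $\al q$ or $\be q$ as $0$ in
formulas. Two points are \emph{neighbours} if one is a parent of the other.
Every primary point has finitely many neighbours.

\begin{Lemma}\label{jordan}
Let $p\neq q$ be primary. If they are neighbours, then $\ell(p,q)$ is a
Jordan curve. If not, it has a transverse self-crossing.
\end{Lemma}

\begin{proof}
For neighbours we may assume $q\in\oc{p,p^+}_u$ by symmetry. The segment
$\oo{p,q}_u$ misses $\co{x,q}_s$, because $q$ is primary. It also misses
$\co{x,p}_s$, because a primary point below an intersection would lie
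strictly between $p$ and $p^+$. These two stable segments cover
$\oo{p,q}_s$.

Let $p,q$ not be neighbours. If they share no branch, the loop crosses
itself at $x$. Otherwise we may assume $p\in\oo{x,q}_u$, and then
$p^+\in\oo{p,q}_u$. Whichever stable branch contains $q$, we also have
$p^+\in\oo{p,q}_s$.
\end{proof}

\subsection{The disc of a primary point}

Add a point $\infty$ to the plane. For primary $p$, let $D_p$ be the closed
disc in this sphere that lies to the left of $\ell_p$. Let
$d(p)\in\{0,1,2\}$ be its number of concave corners. Put $w(p)=1$ if
$\infty\in D_p$ and $w(p)=0$ otherwise. Then \eqref{hopf} reads
\begin{equation}\label{index}
\mu(p)=1+d(p)-4w(p)\ \in\ \{\pm1,\pm2,\pm3\}.
\end{equation}
The corner of $D_p$ at $x$ depends only on the quadrant, which we
accordingly call \emph{convex} or \emph{concave}. Changing one branch
changes this type. Note that a side of $D_p$, prolonged beyond a corner,
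enters $D_p$ if the corner is concave and leaves $D_p$ if it is convex.

\begin{Lemma}\label{digon}
Let $p,q$ be primary with $\mu(p,q)=1$. There is a di-gon from $p$ to $q$
if and only if they are neighbours.
\end{Lemma}

\begin{proof}
For neighbours, the inside of $\ell(p,q)$ is a di-gon by Lemma~\ref{jordan}
and \eqref{hopf}. Conversely, if there is a di-gon, the winding numbers of
$\ell(p,q)=\ell_p-\ell_q$ are nonnegative. The consecutive nonzero integers
$\mu(p)$ and $\mu(q)$ have the same sign, so the Jordan curves $\ell_p$ and
$\ell_q$ have the same orientation. Hence these winding numbers are $0$ or
$1$. Near a transverse self-crossing they would take three values, so $p$
and $q$ are neighbours by Lemma~\ref{jordan}.
\end{proof}

\begin{Lemma}\label{nested}
Let $p$ be a parent of $q$. Then either $D_p\subset D_q$ and $d(p)<d(q)$,
or $D_p\supset D_q$ and $d(p)>d(q)$. If $p$ and $q$ lie in different
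quadrants, then $d(p)\ne1$.
\end{Lemma}

\begin{proof}
Exchanging $u$ and $s$, or reversing the orientation of the sphere,
replaces all discs by the complementary ones and does not alter the claim.
So assume that $q\in\oc{p,p^+}_u$ and that $D_p$ is convex at $p$. Then
$\ell_q$ arises from $\ell_p$ by replacing a subarc $\rho$ by an arc
$\gamma$, where
\[
\begin{array}{lll}
\rho=[p,q]_s, & \gamma=[p,q]_u & \text{if } q=p^+,\\[2pt]
\rho=[p,x]_s, & \gamma=[p,q]_u\cup[q,x]_s & \text{otherwise.}
\end{array}
\]
By Lemma~\ref{jordan} and since $q$ is primary, $\gamma$ meets $\ell_p$
only in its endpoints. It leaves $D_p$ at $p$, so it stays outside. The
interior of $D_p$ thus misses $\ell_q$ and lies to the left of the common
arc. Hence $D_p\subset D_q$, and in particular $\rho\subset D_q$.

If $q=p^+$, then $\rho$ prolongs a side of $D_q$ beyond $q$. So $D_q$ is
concave at $q$, and $d(q)=d(p)+1$. Otherwise $\rho$ prolongs a side of
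$D_q$ beyond $x$. So the quadrant of $q$ is concave, that of $p$ is convex,
and $d(p)=0<d(q)$.
\end{proof}

\subsection{The boundary operator}

Call a primary point $p$ a \emph{vertex}, an \emph{edge} or a \emph{face}
if $d(p)=0$, $1$ or $2$. By Lemma~\ref{nested}, vertices and edges
alternate in a convex quadrant, edges and faces alternate in a concave one,
and an edge is never a parent of a point of another quadrant.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathfrak C$ be the free abelian group on the primary points. Define
$\de p$ as the sum of the neighbours $q$ of $p$ with $d(q)=d(p)-1$, taken
with the sign $+$ or $-$ according as $q$ comes after or before $p$.
Explicitly, $\de$ vanishes on vertices, and for edges $e$ and faces $f$,
\begin{equation}\label{delta}
\begin{aligned}
\de e&=\begin{cases}
e^+-e^-&\text{in a convex quadrant,}\\
\be e-\al e&\text{in a concave quadrant,}\end{cases}\\
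\de f&=f^+-f^-+\sum_{\al e=f}e-\sum_{\be e=f}e .
\end{aligned}
\end{equation}
Consider the convex quadrant that shares the unstable branch of $f$. Its
edges between the vertices $\al(f^-)$ and $\al(f^+)$ are those in
$\oo{f^-,f^+}_u$. None of them has the edge $f^-$ as a parent, so they are
exactly the edges with $\al e=f$. The same reasoning applies to $\be$.
Telescoping gives
\begin{equation}\label{tele}
\sum_{\al e=f}\de e=\al(f^+)-\al(f^-),\qquad
\sum_{\be e=f}\de e=\be(f^+)-\be(f^-),
\end{equation}
where an empty quadrant gives $0=0$. Inserting this into \eqref{delta}
yields $\de^2f=0$. So $(\mathfrak C,\de)$ is a chain complex.

If $q$ occurs in $\de p$, then $D_q\subset D_p$ by Lemma~\ref{nested}, so
$w(q)\le w(p)$. Hence the points with $w=0$ span a subcomplex
$\mathfrak C'$. By \eqref{index}, $\mu(p,q)=1$ holds if and only if
$d(q)=d(p)-1$ and $w(q)=w(p)$. By Lemma~\ref{digon}, the map
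$p\mapsto\sum_q m(p,q)\,q$ is therefore the part of $\de$ that preserves
$w$. In other words, it is the differential of the complex
\begin{equation}\label{split}
\mathfrak C'\oplus(\mathfrak C/\mathfrak C').
\end{equation}
The map $\phi$ acts freely on the primary points and preserves $d$, $w$ and
$\de$. Dividing \eqref{split} by this action gives $(C_*,\partial)$, so
$\partial^2=0$. The finiteness assertions were proved in
Section~\ref{s:order}, and the range of degrees is \eqref{index}.
\end{proof}

\section{Computation and examples}

\subsection{The torus}

We now realize vertices, edges and faces as cells.

\begin{proof}[Proof of Theorem~\ref{torus}]
All four quadrants are nonempty. Attach the edges to the vertices as
prescribed by \eqref{delta}. Each convex quadrant becomes a line, and the
edges of a concave quadrant run from one of these lines to the other. By
the proof of \eqref{tele}, $\de f$ is a closed polygon. It consists of
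$f^-$, $f^+$ and a possibly constant path in each line. Fill it with a
$2$-cell.

Along a concave quadrant, $\al$ and $\be$ are weakly increasing and
unbounded in both directions. So the faces of this quadrant form a strip
bounded by the two lines. The two strips form a cylinder with cellular
chain complex $(\mathfrak C,\de)$. Every edge occurs in two faces with
opposite signs, so the faces are coherently oriented. The map $\phi$
permutes the oriented cells freely with finitely many orbits, and the
quotient $T$ is a closed connected oriented surface. Half of its cells are
edges, so it is a torus. The cells with $w=0$ are those of positive index,
and the formula follows from \eqref{split} and \eqref{index}.
\end{proof}

For $X=\emptyset$ we get $\Z,\Z^2,\Z$ in degrees $-3,-2,-1$. For an
essential annulus $X$ we get $\Z$ in degrees $\pm1,\pm2$. These are the
groups found in \cite[Section 4]{H1} for the figure eight and the tilted
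figure eight. Since a proper subcomplex of $T$ carries no $2$-cycle, we
also obtain
\begin{equation}\label{h3}
H_3(x,\phi)\cong\begin{cases}
\Z&\text{if all primary loops $\ell_p$ are counterclockwise,}\\
0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{A figure-eight example}

The following map is the starting point of the counterexample. We use the
$\lambda$-lemma \cite[Chapter 2]{PM}: the forward iterates of an arc that
crosses $W^s$ transversely contain arcs converging in $C^1$ to any given
compact segment of $W^u$.

\begin{Proposition}\label{eight}
There are a symplectomorphism $\phi_0$ supported in a disc, a hyperbolic
fixed point $x$ with positive eigenvalues, and points
$z_\pm\notin W^u\cup W^s$ with the following properties.
\begin{enumerate}
\item[(a)] Every quadrant contains a transverse homoclinic point.
\item[(b)] For every homoclinic $p\neq x$, the loop $\ell_p$ has positive
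winding number about $z_+$ or about $z_-$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take a coordinate disc $\xi^2+\eta^2<9$ on which $\omega$ is a positive
constant multiple of $d\xi\wedge d\eta$. Let $f_t$ be a Hamiltonian flow
supported in it which on $\xi^2+\eta^2\le4$ is given by
\[
\dot\xi=\eta,\qquad\dot\eta=\xi-\xi^3 .
\]
There it preserves $E=\frac12\eta^2-\frac12\xi^2+\frac14\xi^4$. The origin
$x$ is a saddle, and its separatrices form the figure eight $\{E=0\}$. The
invariant neighbourhood $U=\{|E|<\frac18\}$ misses the points
$z_\pm=(\pm1,0)$. In $U$ the flow crosses each ray
$R_\pm=\{\pm\xi>1,\ \eta=0\}$ clockwise about $z_\pm$.

On each loop of the figure eight, choose a point that comes after the
crossing with the ray. Let $h_t$ be a Hamiltonian isotopy supported in two
tiny discs in $U\setminus(R_+\cup R_-)$ about these points, such that $h_1$
is a rotation by a right angle near each centre. Put $\phi_0=h_1\circ f_1$.
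The $f_1$-orbit of a centre visits the discs only once. So each centre is
homoclinic for $\phi_0$, with $W^s$ tangent and $W^u$ perpendicular to the
loop. The centres lie in opposite quadrants. By the $\lambda$-lemma each
unstable branch accumulates on the other, and so crosses both stable
branches transversely. This proves (a).

Running first $f_t$ and then $h_t$ gives an isotopy from the identity to
$\phi_0$ that fixes $x$ and preserves $U$. Repeating it periodically gives
a trajectory through $p$ that tends to $x$ in both time directions. Drag
$[x,p]_s$ forwards and $[x,p]_u$ backwards along the isotopy. This shows
that $\ell_p$ is homotopic in $U$ to the reversed trajectory. The
trajectory crosses the rays only clockwise. It does so at least once,
because it leaves $x$ along the figure eight and is undisturbed until it
meets a ray. This proves (b).
\end{proof}

\section{Invariance}

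Symplectomorphisms carry the $C^\infty$ topology. By the stable manifold
theorem \cite[Chapter 2]{PM}, the branches can be parametrized so that they
depend continuously on the map, in $C^1$ on bounded parameter intervals.
Thus transverse homoclinic points persist, and a transverse primary point
stays primary with the same index. Moreover, if the maps converge, then
homoclinic points of a quadrant with bounded coordinates subconverge to a
homoclinic point of that quadrant, and so do their loops.

\subsection{A counterexample}

We use two standard facts about closed symplectic surfaces. First, the
symplectomorphisms for which the stable and unstable manifolds of
hyperbolic periodic points meet only transversely are dense (Robinson
\cite{Ro}). Second, nearby symplectomorphisms are joined by short smooth
paths of symplectomorphisms \cite[Section 10.1]{MS}.

\begin{proof}[Proof of Theorem~\ref{counter}]
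Start with $\phi_0$ from Proposition~\ref{eight}. We create a small
clockwise loop near $x$ while leaving four homoclinic orbits untouched. Let
$\Lambda$ be the compact set consisting of $x$ and one transverse
homoclinic orbit from each quadrant.

Take a small disc-shaped chart about $x$ whose axes are the local unstable
and stable manifolds. Let $A\subset W^u$ and $B\subset W^s$ be compact
segments of the axes about $x$, and put $A'=\phi_0^{-1}(A)$ and
$B'=\phi_0(B)$. All but finitely many points of $\Lambda$ lie in
$A'\cup B'$. Choose a concave quadrant. In the right-angled sector between
its half-axes, join $A\setminus A'$ to $B\setminus B'$ by an arc that
misses $\Lambda$. Let $V$ be a thin neighbourhood of this arc, disjoint
from $A'\cup B'\cup\Lambda$. Let $g_\tau$ be a Hamiltonian isotopy,
compactly supported in $V$, that pushes a finger of $A$ along the arc and
across $B$, with $g_1(A)$ transverse to $B$. Put
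\[
\phi_\tau=g_\tau\circ\phi_0,\qquad 0\le\tau\le1 .
\]
Near $\Lambda$ we have $\phi_\tau=\phi_0$. So $x$ stays hyperbolic, and the
four orbits stay transverse homoclinic orbits in their quadrants. They are
contractible because $\phi_\tau$ is supported in a disc. Hence the isotopy
is csi.

We have $\phi_1=\phi_0$ on $B$ and $\phi_1^{-1}=\phi_0^{-1}$ on $A'$. So
$B$ is a stable segment of $\phi_1$, and $g_1(A)=\phi_1(A')$ is an unstable
one. The first point $r$ at which the finger meets $B$ is therefore a
transverse primary point of $\phi_1$. Its loop lies in $A\cup B\cup V$, and
so does not meet again the ray that runs from $x$ through the opposite
sector and out of the chart. Since $D_r$ is concave at $x$, this ray lies
in $D_r$. Thus $\infty\in D_r$, and $\ell_r$ is clockwise.

Now choose $\phi$ near $\phi_0$ and $\psi$ near $\phi_1$ with only
transverse homoclinic points, and call the continued fixed points $x$ and
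$y$. Join $\phi$ to $\phi_0$ and $\phi_1$ to $\psi$ by short paths. The
four transverse orbits persist along these paths, so after smoothing the
parameter we have a csi isotopy from $(x,\phi)$ to $(y,\psi)$. The point
$r$ persists too, and \eqref{h3} gives $H_3(y,\psi)=0$.

Finally, suppose that maps arbitrarily close to $\phi_0$ had clockwise
primary loops. By \eqref{box}, applied with a persisting point $z$, we
could take their coordinates to be bounded. A limit would be the loop of a
homoclinic point $p\neq x$ of $\phi_0$ with no positive winding number,
contrary to Proposition~\ref{eight}(b). So if $\phi$ is close enough to
$\phi_0$, then $H_3(x,\phi)\cong\Z$ by \eqref{h3}.
\end{proof}

\begin{Remark}
The argument in \cite{H1} decomposes a `mixed move' into simpler moves.
This relies on the assertion $\mu(p,p^+)=\pm1$ of \cite[Remark 18]{H1}. By
Lemma~\ref{nested} and \eqref{index}, that assertion holds when
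$w(p)=w(p^+)$. When $\infty$ lies between the two nested discs, the
relative index is $\pm3$ instead, and there is no di-gon between $p$ and
$p^+$.
\end{Remark}

\subsection{Untwisted isotopies}

The next lemma makes no transversality assumption. It is the only place
where we need the preservation of area.

\begin{Lemma}\label{persist}
Suppose that a quadrant of $(x,\phi)$ is nonempty and that all its primary
loops have the same orientation. Then for every symplectomorphism near
$\phi$, this quadrant has a primary loop with that orientation.
\end{Lemma}

\begin{proof}
We may assume that the loops are counterclockwise and, after squaring, that
the maps preserve the branches. Suppose that $\psi_n\to\phi$ have no
counterclockwise primary loop in the quadrant. Let $L\subset K$ be the
closed set of subsequential limits of their homoclinic points, in the
coordinates $(u,s)$. Then $L$ contains no primary point $p$ of $\phi$.
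Otherwise primary points below the approximating points would also tend to
$p$, and their loops would eventually be counterclockwise.

Choose primary points $q_0,\dots,q_{N+1}$ of $\phi$ in increasing order,
with $q_N=\phi(q_0)$ and $q_{N+1}=\phi(q_1)$. Since the primary points form
a closed set, we can arrange that $q_i$ and $q_{i+1}$ either are very close
or have no primary point between them. Every point of $K$ in the box
$[0,u(q_{i+1})]\times[0,s(q_i)]$ is then very close or equal to $q_i$ or
$q_{i+1}$. So these boxes miss $L$. Hence for large $n$, slightly larger
boxes contain no homoclinic point of $\psi=\psi_n$ other than $x$.

From now on segments refer to $\psi$. We only use the branches up to
parameters slightly beyond $u(q_{N+1})$ and $s(q_0)$. Near each $q_i$ they
form two disjoint, very close strands. Join these by a short arc $\kappa_i$
from $a_i\in W^u$ to $b_i\in W^s$ whose interior misses both, taking
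$\kappa_N=\psi(\kappa_0)$ and $\kappa_{N+1}=\psi(\kappa_1)$. Then
\[
[a_i,x]_u\cup[x,b_i]_s\cup\kappa_i
\]
is a Jordan curve close to $\ell_{q_i}$, hence counterclockwise. Let
$\Delta_i$ be the compact disc it bounds. Consecutive curves share an
oriented arc and are otherwise disjoint, so consecutive discs are strictly
nested. Since $\psi$ maps $\Delta_0,\Delta_1$ to $\Delta_N,\Delta_{N+1}$
and preserves area, the largest area is attained for some $1\le i\le N$.
For this $i$,
\[
\Delta_{i-1}\subset\Delta_i\supset\Delta_{i+1}.
\]
So $\Delta_i$ contains the arc $[a_i,a_{i+1}]_u\cup\kappa_{i+1}$ from $a_i$
to $b_{i+1}$ and the arc $[b_i,b_{i-1}]_s\cup\kappa_{i-1}$ from $b_i$ to
$a_{i-1}$. Their endpoints lie on $\partial\Delta_i$ in the cyclic order
$a_{i-1},a_i,b_i,b_{i+1}$. Hence the arcs meet, necessarily in a homoclinic
point. The loop of a primary point below it lies in $\Delta_i$ and agrees
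with $\partial\Delta_i$ near $x$. This loop is therefore counterclockwise,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv}]
For each $\tau$, the function $w$ takes a single value on each quadrant. By
Lemma~\ref{persist} this value is locally constant in $\tau$, hence
constant. So is the sign of the eigenvalues at $x_\tau$. At either end of
the isotopy, $T$ consists of circles coming from the convex quadrants and
complementary open annuli coming from the concave ones. There are two of
each for positive eigenvalues and one of each for negative eigenvalues. The
subcomplex $X$ is the union of the pieces with $w=0$. So the two pairs
$(T,X)$ are homeomorphic, and Theorem~\ref{torus} applies.
\end{proof}

\end{document}
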